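\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{ex}[defn]{Example}
\theoremstyle{plain}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{thm}[defn]{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[defn]{Remark}

\newcommand{\aaa}{\mathfrak{a}}
\newcommand{\bbb}{\mathfrak{b}}
\newcommand{\ccc}{\mathfrak{c}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\defeq}{\vcentcolon=}
\DeclareMathOperator{\Spec}{Spec}

\title{Generic freeness from the proof of Hilbert's basis theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over a dense open subset of the spectrum of a reduced ring, an algebra of
finite type and a finitely generated module over it are free and finitely
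presented. We show that this general form of Grothendieck's generic freeness
lemma follows from the textbook proof of Hilbert's basis theorem, once a
monomial complement is carried along with the generators of each ideal.
The argument is an ordinary induction on the number of variables and delivers
freeness and finite presentation together. It is constructive, and it needs
no monomial order, no Dickson's lemma, no Noether normalization and no topos
theory.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Generic freeness}
Grothendieck's generic freeness lemma is most often stated over a Noetherian
integral domain~\cite[Lemme~6.9.2]{ega}, but it is true over every reduced ring.
A simple proof in this generality is the showcase result of Blechschmidt's
thesis on the internal language of toposes~\cite[Section~11.5]{thesis}. The aim
of this note is to give a simpler one. We prove the lemma in the following
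form.

\begin{thm}\label{thm:main}
Suppose that~$M$ is a finitely generated module over an algebra~$B$ of finite
type over a reduced ring~$A$. Denote by~$G$ the set of those~$f \in A$ for which
\begin{enumerate}
\item $B[f^{-1}]$ is a finitely presented $A[f^{-1}]$-algebra,
\item $M[f^{-1}]$ is a finitely presented $B[f^{-1}]$-module, and
\item $B[f^{-1}]$ and $M[f^{-1}]$ are free $A[f^{-1}]$-modules.
\end{enumerate}
Then the only element of~$A$ which annihilates~$G$ is zero.
\end{thm}

Both the geometric and the constructive version in the
thesis~\cite[Theorems~11.16 and~11.17]{thesis} follow at once
(Corollary~\ref{cor:forms}).

If~$A$ is a field, conclusion~(1) is Hilbert's basis theorem. Every proof of
Theorem~\ref{thm:main} therefore has to contain or quote that theorem. We show
that very little else is needed. The usual proof of the basis theorem attaches
to an ideal~$\aaa \subseteq R[X]$ the chain $\aaa_0 \subseteq \aaa_1 \subseteq
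\cdots$ of its ideals of leading coefficients. If the chain stabilizes, then
finitely many of these ideals control the generators of~$\aaa$, and they also
control a basis of~$R[X]/\aaa$. Over a non-Noetherian base the chain need not
stabilize. But the induction hypothesis applies to its \emph{union}, and this
makes the chain stabilize generically.

\subsection*{Limitations}
The theorem does not produce a single~$f \in G$ such that~$D(f)$ is dense, and
there may be none (Example~\ref{ex:product}). Nor does the proof give an
algorithm for finding a nonzero element of~$G$. Even for~$A = \mathbb{Z}$, the
constructive existence of such an element would imply the law of excluded
middle~\cite[end of Section~11.5]{thesis}.

\subsection*{Related work}
The closest earlier work is Blechschmidt's. In the thesis he observes that the
proof of Hilbert's basis theorem survives when ``finitely generated'' is
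weakened to ``not not finitely generated''~\cite[Section~3.9]{thesis}, and he
deduces~(1) and~(2) from this inside a sheaf topos. We owe that idea to him.
For freeness he uses a separate process which deletes monomials from a
generating family and terminates by Dickson's lemma.

He later gave a topos-free proof~\cite{elementary}, the simplest proof of the
full statement that we know of. It orders the monomials lexicographically and
runs a well-founded induction over pairs of staircase-shaped generating
families, one for~$B$ and one for~$M$, quoting Dickson's lemma to justify the
induction. A further argument with the corners of the staircases then gives
finite presentation. The proof below has no order, staircases or corners, uses
induction only on natural numbers, and quotes nothing beyond the exactness of
localization. It does use one step which~\cite{elementary} avoids, the
filtration of~$M$ by cyclic modules.

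The individual devices are classical. Over a Noetherian domain, generic
freeness is proved by adjoining one variable at a time by Hochster and
Roberts~\cite[Lemma~8.1]{hr}; see also~\cite[Theorem~24.1]{matsumura}. There the
Noetherian hypothesis is what stops the relevant chain. Proofs by leading
coefficients with respect to a monomial order appear in
Dixmier's book~\cite[Section~2.6]{dixmier} and, in the language of Gr\"obner
bases, in work of Vasconcelos~\cite{vasconcelos} and of Cid-Ruiz and
Smirnov~\cite{cs}. Chen and Hochster recently derived the Noetherian case from a
filtration theorem~\cite{ch}. The Stacks Project~\cite[Tag~051Q]{stacks} treats
reduced rings by reduction to domains; the set~$G$ and the passage through
extensions of modules are used there as well. Faithful ideals are a standard
tool of constructive algebra~\cite{lq}. Our contribution is the choice of an
induction hypothesis, Proposition~\ref{prop:generic}, which supplies its own
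chain condition and yields all three conclusions.

\subsection*{Notational conventions}
Rings are commutative and unital, and the zero ring is allowed. A polynomial has
\emph{degree~$\leq k$} if its coefficients beyond the~$k$-th vanish. If~$E$ is a
set of monomials in a polynomial ring over~$A$, then~$\langle E \rangle$ is
its~$A$-linear span. For subsets~$S, T \subseteq A$ we write~$ST$ for the set of
all products~$st$ with~$s \in S$ and~$t \in T$.

\section{Tame ideals}

In this section~$A$ is an arbitrary ring and~$R \defeq A[X_1,\ldots,X_n]$,
where~$n \geq 0$.

\begin{defn}
An ideal~$\aaa \subseteq R$ is \emph{tame} if it is finitely generated and
there is a set~$E$ of monomials such that~$R = \aaa \oplus \langle E \rangle$
as~$A$-modules.
\end{defn}

In this case~$R/\aaa$ is a finitely presented~$A$-algebra, and it is free as
an~$A$-module with basis~$E$. A tame ideal stays tame, with the same~$E$, when
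an element of~$A$ is inverted.

\begin{ex}\label{ex:trivial}
For~$n = 0$, the unit ideal is tame with~$E = \emptyset$ and the zero ideal is
tame with~$E = \{1\}$.
\end{ex}

Recall that an ideal~$\aaa \subseteq R[X]$ has the \emph{ideals of leading
coefficients}
\[ \aaa_k \defeq \{ \text{coefficient of~$X^k$ in~$p$} \mid
  \text{$p \in \aaa$ of degree~$\leq k$} \} \subseteq R. \]
Multiplication by~$X$ shows that~$\aaa_0 \subseteq \aaa_1 \subseteq \cdots$. The
formation of~$\aaa_k$ commutes with inverting an element of~$A$,
because~$\aaa_k$ is the image of~$\aaa \cap (R + RX + \cdots + RX^k)$ under a
linear map and localization preserves finite intersections and images.

\begin{lemma}\label{lemma:step}
Let~$\aaa \subseteq R[X]$ be an ideal. If~$\aaa_0,\ldots,\aaa_d$ are tame
and~$\aaa_k = \aaa_d$ for all~$k \geq d$, then~$\aaa$ is tame.
\end{lemma}

\begin{proof}
For each~$k \leq d$, write~$R = \aaa_k \oplus \langle E_k \rangle$ and pick
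finitely many polynomials in~$\aaa$ of degree~$\leq k$ whose~$k$-th coefficients
generate~$\aaa_k$. Let~$\bbb \subseteq \aaa$ be the ideal generated by all these
polynomials, and set~$E_k \defeq E_d$ for~$k > d$. Then~$\bbb_k = \aaa_k$
and~$R = \aaa_k \oplus \langle E_k \rangle$ for all~$k$. The submodule
\[ C \defeq \bigoplus_{k \geq 0} \langle E_k \rangle X^k \subseteq R[X] \]
is spanned by monomials. Two inductions on the degree give the following.
\begin{itemize}
\item $R[X] = \bbb + C$. Indeed, the~$k$-th coefficient of a polynomial of
degree~$\leq k$ lies in~$R = \bbb_k + \langle E_k \rangle$, so subtracting an
element of~$\bbb + C$ leaves a polynomial of degree~$\leq k-1$.
\item $\aaa \cap C = 0$. Indeed, the~$k$-th coefficient of a polynomial
in~$\aaa \cap C$ of degree~$\leq k$ lies in~$\aaa_k \cap \langle E_k \rangle = 0$.
\end{itemize}
Since~$\bbb \subseteq \aaa$, it follows that~$R[X] = \aaa \oplus C$ and
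that~$\aaa = \bbb + (\aaa \cap C) = \bbb$ is finitely generated.
\end{proof}

\section{Generic tameness}

\begin{defn}
A subset~$S$ of a ring~$A$ is \emph{faithful} if~$aS \subseteq \{0\}$
implies~$a = 0$, for all~$a \in A$. For an
ideal~$\aaa \subseteq A[X_1,\ldots,X_n]$ we set
\[ G(\aaa) \defeq \{ f \in A \mid \text{$\aaa[f^{-1}]$ is a tame ideal
of~$A[f^{-1}][X_1,\ldots,X_n]$} \}. \]
\end{defn}

If~$S$ and~$T$ are faithful, so is~$ST$: when~$ast = 0$ for all~$s$ and~$t$, we
may cancel first~$t$ and then~$s$. Since tameness survives localization,
every multiple of an element of~$G(\aaa)$ belongs to~$G(\aaa)$.

\begin{prop}\label{prop:generic}
If~$A$ is reduced, then~$G(\aaa)$ is faithful for every
ideal~$\aaa \subseteq A[X_1,\ldots,X_n]$.
\end{prop}

\begin{proof}
We keep~$A$ fixed and use induction on~$n$. Let~$a \in A$ annihilate~$G(\aaa)$.

Let~$n = 0$. Inverting an element of~$\aaa$ turns~$\aaa$ into the unit ideal.
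Hence~$\aaa \subseteq G(\aaa)$, and so~$a\aaa = 0$. Inverting~$a$ therefore
turns~$\aaa$ into the zero ideal. Hence~$a \in G(\aaa)$, and so~$a^2 = 0$.
As~$A$ is reduced,~$a = 0$.

Let~$n \geq 1$. We regard~$\aaa$ as an ideal of~$R[X_n]$,
where~$R = A[X_1,\ldots,X_{n-1}]$. The induction hypothesis applies to the
ideals~$\aaa_k \subseteq R$ and to their
union~$\aaa_\infty \defeq \bigcup_k \aaa_k$.

Fix~$f \in G(\aaa_\infty)$. The ideal~$\aaa_\infty[f^{-1}]$ is finitely
generated, so the chain~$(\aaa_k[f^{-1}])_k$ is constant from some index~$d$ on.
For every~$g \in G(\aaa_0) \cdots G(\aaa_d)$, the hypotheses of
Lemma~\ref{lemma:step} hold over~$A[(fg)^{-1}]$. Thus~$fg \in G(\aaa)$
and~$afg = 0$. Because~$G(\aaa_0) \cdots G(\aaa_d)$ is faithful,~$af = 0$.
This holds for every~$f$ in the faithful set~$G(\aaa_\infty)$, so~$a = 0$.
\end{proof}

\begin{ex}\label{ex:product}
The index~$d$ really depends on~$f$. Let~$K$ be a field, let~$A = K^\NN$ with
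its standard idempotents~$e_i$, and let~$\aaa = (e_i X^i)_{i \geq 0} \subseteq
A[X]$. The chain~$\aaa_k = (e_0,\ldots,e_k)$ is strictly increasing. After
inverting~$e_i$, it jumps from~$(0)$ to~$(1)$ at~$k = i$, and~$A[X]/\aaa$
becomes~$K[X]/(X^i)$. These quotients have different dimensions for
different~$i$. Hence~$(A[X]/\aaa)[f^{-1}]$ is free only if~$f$ has at most one
nonzero entry, and no such~$D(f)$ is dense.
\end{ex}

\section{A proof of Grothendieck's generic freeness lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write~$B = P/\ccc_0$ with~$P = A[X_1,\ldots,X_n]$. Let~$v_1,\ldots,v_m$
generate~$M$ over~$B$, and hence over~$P$. With~$M_i \defeq Pv_1 + \cdots + Pv_i$
and~$M_0 \defeq 0$, we have
\[ M_i/M_{i-1} \cong P/\ccc_i, \qquad\text{where}\qquad
  \ccc_i \defeq \{ p \in P \mid pv_i \in M_{i-1} \}, \]
for~$i = 1,\ldots,m$. By Proposition~\ref{prop:generic}, the
set~$G(\ccc_0) \cdots G(\ccc_m)$ is faithful, so it is enough to show that it is
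contained in~$G$. We invert one of its elements and suppress this from the
notation. Then each~$\ccc_i$ is tame, say~$P = \ccc_i \oplus \langle E_i \rangle$.

The algebra~$B = P/\ccc_0$ is now finitely presented, and it is free with
basis~$E_0$. The elements~$\mu v_i$ with~$\mu \in E_i$ give a basis
of~$M_i/M_{i-1}$, so taken together for~$i = 1,\ldots,m$ they form a basis of~$M$.
This proves~(1) and~(3).

For~(2), take for each~$i \geq 1$ and each of the finitely many generators~$p$
of~$\ccc_i$ a relation~$pv_i + \sum_{j<i} q_j v_j = 0$ with~$q_j \in P$. In
any~$P$-linear relation among~$v_1,\ldots,v_i$, the coefficient of~$v_i$ lies
in~$\ccc_i$ and can be cleared using the selected relations. By induction
on~$i$, these generate the kernel of~$P^m \to M$. Their images therefore
generate the kernel of~$B^m \to M$.
\end{proof}

\begin{cor}\label{cor:forms}
In the situation of Theorem~\ref{thm:main}:
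\begin{enumerate}
\item[(a)] The open set~$U \defeq \bigcup_{f \in G} D(f)$ is dense in~$\Spec(A)$.
Over~$U$, the sheaf~$B^\sim$ is a finitely presented
$\mathcal{O}_{\Spec(A)}$-algebra, $M^\sim$ is a finitely
presented~$B^\sim$-module, and both are locally free
$\mathcal{O}_{\Spec(A)}$-modules, possibly of infinite rank.
\item[(b)] If every element of~$G$ is zero, then~$A$ is the zero ring.
\end{enumerate}
\end{cor}

\begin{proof}
If~$D(a)$ does not meet~$U$, then for each~$f \in G$ the product~$af$ is
nilpotent and hence zero. Thus~$a = 0$ and~$D(a) = \emptyset$, which shows
that~$U$ is dense. The properties in~(a) are local and hold on each~$D(f)$
with~$f \in G$. In~(b), the element~$1$ annihilates~$G$.
\end{proof}

\begin{rem}
The proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:forms}(b) are
intuitionistically valid as written. They never decide whether a ring element
is zero or belongs to an ideal. They make only finitely many selections at a
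time, so no form of the axiom of choice is involved. Classical reasoning enters
only in Example~\ref{ex:product} and in Corollary~\ref{cor:forms}(a), through
the fact that an element lying in every prime ideal is nilpotent.
\end{rem}

\begin{rem}
Lemma~\ref{lemma:step} also removes Dickson's lemma from the internal proof
in~\cite{thesis}. That proof works intuitionistically over a ring~$A$ whose
non-invertible elements are zero. Over such a ring, every
ideal~$\aaa \subseteq A[X_1,\ldots,X_n]$ is \emph{not not} tame. For~$n = 0$,
either alternative of~$1 \in \aaa \vee 1 \notin \aaa$ leads to
Example~\ref{ex:trivial}, and this disjunction is not not true. For~$n \geq 1$,
since the goal is doubly negated, the induction hypothesis lets us assume
that~$\aaa_\infty$ is tame, which yields~$d$, and then
that~$\aaa_0,\ldots,\aaa_d$ are tame. Lemma~\ref{lemma:step} finishes the
argument.
\end{rem}

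\end{document}
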